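\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title[Heights of motives over extensions of bounded degree]
{On heights of isogenous motives over extensions of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\bC{\mathbb C}
\newcommand\bF{\mathbb F}
\newcommand\bQ{\mathbb Q}
\newcommand\bZ{\mathbb Z}
\newcommand\cH{\mathcal H}
\newcommand\fL{\mathfrak L}
\newcommand\fM{\mathfrak M}
\newcommand\fS{\mathfrak S}
\newcommand\fp{\mathfrak p}
\newcommand\fq{\mathfrak q}
\newcommand\fs{\mathfrak s}
\newcommand\Ainf{A_{\mathrm{inf}}}
\newcommand\Acr{A_{\mathrm{crys}}}
\newcommand\BdR{B^+_{\mathrm{dR}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}

\theoremstyle{plain}
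\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Koshikawa proved that the height of a pure motive with semistable reduction takes finitely many values in an isogeny class over a fixed number field.
We show that, over all extensions of degree at most $d$, an isogeny changes the stable height of a given pure motive by at most $\kappa\log d+O(\log d/\log\log d)$, where $\kappa$ is an explicit function of the Hodge numbers.
The coefficient $\kappa$ is optimal for every set of Hodge numbers, and the error term cannot be improved in general.
No conjecture is assumed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

One step in Faltings' proof of the Tate and Shafarevich conjectures \cite{Fa} is to bound the height of abelian varieties in an isogeny class over a number field $F$. Raynaud \cite{Ra} made the bound effective.
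Kato \cite{Ka} extended the height to pure motives with integral coefficients.
Koshikawa, using a variant defined by Kisin modules, proved that it takes finitely many values in the $F$-isogeny class of a pure $\bZ$-motive with semistable reduction everywhere \cite[Theorems 1.1 and 9.8]{Ko}.

The height is in general unbounded once the field is allowed to grow.
Applied to an extension of degree $d$, the estimates of \cite[Section 9]{Ko} give a bound which is at least exponential in $d$.
The purpose of this paper is to find the best possible rate.

Let $M$ be a pure $\bZ$-motive of weight $w$ over $F$, with no condition on its reduction. Write $h(M)$ for its stable height \cite[Section 4]{Ko}. Put $h^r=\dim\gr^rM_{\mathrm{dR}}$ and
\[
\kappa=\frac12\sum_{r<s}(s-r)\min(h^r,h^s).
\]
Let $\cH_d(M)$ be the set of the numbers $h(M')-h(M)$, where $M'$ is isogenous to $M$ over some extension $F'$ with $[F':F]\leq d$. The field $F'$ may vary with $M'$.

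\begin{thm}\label{main}
The set $\cH_d(M)$ is finite. There is a constant $c$, depending only on $M$, such that for $d\geq3$ all its elements satisfy
\[
-c\log\log d\ \leq\ h(M')-h(M)\ \leq\ \kappa\log d+c\,\frac{\log d}{\log\log d}.
\]
\end{thm}

Neither term of the upper bound can be improved.

\begin{thm}\label{optimal}
For any Hodge numbers $h^r=h^{w-r}$ with $\kappa>0$, there is a pure $\bZ$-motive $M$ over a number field with these Hodge numbers such that
\[
\max\cH_d(M)\geq\kappa\log d-O(1).
\]
If the differences $s-r$ with $h^rh^s\neq0$ have a common factor greater than $1$, then for some $c'>0$ and all large $d$,
\[
\max\cH_d(M)\geq\kappa\log d+c'\frac{\log d}{\log\log d}.
\]
\end{thm}

For an abelian variety of dimension $g$ we have $\kappa=g/2$, the constant of the Arakelov inequality over function fields. By \cite[Proposition 4.11]{Ko}, the inequalities of Theorem \ref{main} then hold for the stable Faltings height. For the second cohomology of a K3 surface we have $\kappa=2$.

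For elliptic curves, the leading term $\frac12\log d$ can be read from the formulas of Nakkajima--Taguchi \cite{NT} and Szpiro--Ullmo \cite{SU}.
For abelian varieties, the isogeny estimates of transcendence theory \cite{GR} give a bound of order $\log d$ with a much larger coefficient.
Kisin--Mocz \cite{KM} and Lin \cite{Lin} study the members of bounded height in a geometric isogeny class, assuming forms of the Mumford--Tate conjecture.
Like them, we write the change of height as an average over the Galois conjugates of a lattice and relate it to the Hodge--Tate filtration.

The main difficulty is a factor $2$.
The Hodge--Tate decomposition gives two opposite filtrations, hence two convex functions $b^+$ and $b^-$ on lattices, and the height is essentially an average of $b^+$.
The sum $b^++b^-$ is easy to estimate, and this leads to the coefficient $2\kappa$.
One would like to halve it by a Hodge symmetry, but no such symmetry is known for $p$-adic monodromy groups.
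We use the shape of the Galois orbit instead.
If the orbit spreads in two directions, its cardinality pays for the factor $2$.
If it spreads in one direction, that direction defines a nilpotent operator, and moving along its monodromy filtration shrinks the orbit while $b^+$ decreases at rate at most $\kappa$.

Section \ref{norms} carries out this argument in linear algebra.
Section \ref{hodge} contains the $p$-adic Hodge theory, and Section \ref{orbits} bounds Galois orbits from below.
Theorem \ref{main} is proved in Section \ref{boundedness}, where Koshikawa's theorem over one fixed field is an input.
Theorem \ref{optimal} is proved in Section \ref{examples}.

\subsection*{Notation and Conventions}
As in \cite{Ko}, a pure $\bZ$-motive is a pure Grothendieck motive with a Galois stable lattice $\prod_pT_p$ in its adelic realization. An isogeny changes the lattice.

We normalize $v(p)=1$ and $|p|=p^{-1}$.
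The letter $K$ denotes a finite extension of $\bQ_p$, and $G_K\supset I_K\supset P_K$ are its Galois, inertia and wild inertia groups.
The \emph{weights} of a de Rham representation $V$ are the jumps of the filtration of $(B_{\mathrm{dR}}\otimes V)^{G_K}$, so $\bQ_p(-1)$ has weight $1$.
A lattice is not assumed to be Galois stable unless we say so.

We write $n$ for the dimension of $V$. In Sections \ref{norms}--\ref{orbits}, implied constants and the meaning of ``$p$ large'' depend only on $n$ and $w$ unless stated otherwise. Afterwards they depend on $M$.

\section{Norms and Gradings}\label{norms}

Fix nonnegative integers $h^0,\dots,h^w$ with $h^r=h^{w-r}$ and sum $n$, and a $\bQ_p$-vector space $V$ of dimension $n$.

\subsection{Two convex functions}
Norms on $V$ are ultrametric and real-valued. Any two have a common orthogonal basis. They form the extended building of $\GL(V)$, a complete CAT(0) space. Along a geodesic, the logarithms of the norms of the vectors of a common orthogonal basis vary affinely \cite{GI,BT}.
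We identify a lattice $T$ with its gauge norm $\|\cdot\|_T$.
For a complete valued extension $C$ of $\bQ_p$, a norm extends to $V_C$, to its exterior powers and to $\End V_C$. Every subspace of $V_C$ is spanned by part of an orthogonal basis.

A \emph{grading} is an operator $\Theta\in\End V_C$ whose eigenspace $V^r$ for the eigenvalue $r$ has dimension $h^r$. Put $U_r^+=\bigoplus_{i\leq r}V^i$ and $U_r^-=\bigoplus_{i>r}V^i$, and choose generators $\omega_r^\pm$ of their determinants. For a norm $\alpha$ on $V$, set
\[
b^\pm_\Theta(\alpha)=\sum_{r=0}^{w-1}\Bigl(\log\|\omega_r^\pm\|_\alpha-\frac12\log\|\omega_r^+\wedge\omega_r^-\|_\alpha\Bigr).
\]
Another choice of generators adds opposite constants to $b^+_\Theta$ and $b^-_\Theta$.
Along a geodesic, $\log\|\omega\|$ is a maximum of affine functions, and it is affine if $\omega$ has top degree. So $b^\pm_\Theta$ is continuous and convex. It is invariant under scaling of $\alpha$, because $h^r=h^{w-r}$.

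\begin{lem}\label{sum}
We have
\[
0\leq b^+_\Theta(\alpha)+b^-_\Theta(\alpha)\leq2\kappa\Bigl(\log^+\|\Theta\|_\alpha+\frac{w\log p}{p-1}\Bigr).
\]
\end{lem}

\begin{proof}
Choose generators $\omega^i$ of $\det V^i$, and put $\mu(i,j)=\log\|\omega^i\wedge\dots\wedge\omega^j\|$, which is $0$ for $i>j$. For $i<j$ set
\[
I(i,j)=\mu(i,j-1)+\mu(i+1,j)-\mu(i,j)-\mu(i+1,j-1).
\]
The sum of the $I(i,j)$ over $i\leq r<j$ telescopes to $\mu(0,r)+\mu(r+1,w)-\mu(0,w)$. Hence $b^+_\Theta+b^-_\Theta=\sum_{i<j}(j-i)I(i,j)$.

Give $V^i\oplus V^j$ the norm of the subquotient $\bigoplus_{i\leq r\leq j}V^r/\bigoplus_{i<r<j}V^r$. For this norm,
\[
I(i,j)=\log\frac{\|\omega^i\|\,\|\omega^j\|}{\|\omega^i\wedge\omega^j\|}\geq0.
\]
This is the logarithm of the norm of the determinant of the isomorphism $(V^i\oplus V^j)/V^j\to V^i$. That isomorphism is induced by $(\Theta-j)/(i-j)$, so it has norm at most $A=\max(1,\|\Theta\|)/|w!|$. Thus $I(i,j)\leq h^i\log A$, and in the same way $I(i,j)\leq h^j\log A$. Finally $v(w!)\leq w/(p-1)$.
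\end{proof}

\subsection{Descent along a monodromy filtration}
Let $X\in\End V$ preserve some lattice. Let $\gamma$ be a norm and $A>1$ a real number with $\|X\|_\gamma\leq A$.
The associated graded $\gr_\gamma V$ is free of rank $n$ over the graded field $\gr\bQ_p$, and $X$ induces on it a homogeneous operator $N$ of degree $A$, possibly zero.
The powers of $X$ are bounded, so $N$ is nilpotent.

Lifting a homogeneous Jordan basis of $N$ gives an orthogonal basis $e_{j,i}$ $(1\leq i\leq\ell_j)$ of $V$ with $\|e_{j,i-1}\|=A\|e_{j,i}\|$ for $i\geq2$, and
\[
X=X_0+X',\qquad X_0e_{j,i}=e_{j,i-1},\qquad\|X'\|_\gamma<A.
\]
Here $e_{j,0}=0$. Put $\wt(e_{j,i})=i-(\ell_j+1)/2$. For $y\geq0$, let $\gamma_y$ be the norm with the same orthogonal basis and
\[
\|e_{j,i}\|_{\gamma_y}=\exp(y\wt(e_{j,i}))\,\|e_{j,i}\|_\gamma.
\]
We call this path a \emph{descent} for $(X,\gamma,A)$. Its speed is bounded in terms of $n$.
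For small $y$ we have $\|X_0\|_{\gamma_y}\leq Ae^{-y}$ and $\|X'\|_{\gamma_y}<Ae^{-y}$. So $\|X\|_{\gamma_y}\leq Ae^{-y}$, and the rest of the path is a descent for $(X,\gamma_y,Ae^{-y})$.

Below, $X$ acts on exterior powers as a derivation.

\begin{lem}\label{descent}
\begin{enumerate}
\item If $Z\in\End V$ satisfies $\|Z\|_\gamma\leq A'$ and $\|[X,Z]\|_\gamma<AA'$, then $\|Z\|_{\gamma_y}\leq A'$ for small $y$.
\item If $\|X\omega_r^-\|_\gamma<A\|\omega_r^-\|_\gamma$ for all $r$, then the right derivative of $b^-_\Theta(\gamma_y)$ at $0$ is at most $0$.
\item If $\Theta=aX+Z$ with $a\in C$ and $\max(1,\|Z\|_\gamma)<|a|A$, then the right derivative of $b^+_\Theta(\gamma_y)$ at $0$ is at least $-\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The operator of degree $A'$ induced by $Z$ commutes with $N$. So it preserves the monodromy filtration of $N$, which is the increasing filtration by $\wt$. The matrix entries of $Z$ of norm exactly $A'$ therefore do not grow with $y$, and the others stay below $A'$ for small $y$.

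For (2) and (3), order the basis lexicographically by $(\wt,j)$. The \emph{initial vector} of a nonzero $x\in V_C$ is the largest basis vector whose term in $x$ has norm $\|x\|_\gamma$. For a subspace $U$, let $S(U)$ be the set of initial vectors of its nonzero elements.

Let $\omega$ generate $\det U$. Among the terms of $\omega$ of maximal norm, choose one whose index set $S$ maximizes $(\sum_S\wt,\sum_Sj)$ lexicographically. The echelon basis of $U$ with pivots in $S$ has these pivots as its initial vectors, so $S=S(U)$. Hence $\#S(U)=\dim U$, and the right derivative of $\log\|\omega\|_{\gamma_y}$ at $0$ is $\sum_{S(U)}\wt$. This vanishes for $U=V_C$.

Suppose that for every nonzero $x\in U$ there is $x'\in U'$ with $\|Xx-x'\|<A\|x\|$. If $x$ has initial vector $e_{j,i}$ with $i\geq2$, then $X_0x$, and hence $x'$, has initial vector $e_{j,i-1}$. Thus
\begin{equation}\label{shift}
e_{j,i}\in S(U),\ i\geq2\quad\Longrightarrow\quad e_{j,i-1}\in S(U').
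\end{equation}
Note also that the weights of $e_{j,1},\dots,e_{j,k}$ add up to $-k(\ell_j-k)/2$.

(2) In an orthogonal basis adapted to $U_r^-$, the entries of $X\colon U_r^-\to V_C/U_r^-$ are coordinates of $X\omega_r^-$. So this map has norm less than $A$, and \eqref{shift} applies with $U=U'=U_r^-$. Then $S(U_r^-)$ meets each Jordan block in an initial segment, and its total weight is at most $0$.

(3) For $x\in U_r^+$ we have $Xx=a^{-1}(\Theta-r)x+a^{-1}(r-Z)x$. So \eqref{shift} applies with $U=U_r^+$ and $U'=U_{r-1}^+$, for $0\leq r\leq w$.
Give level $r$ to the $h^r$ elements of $S(U_r^+)\smallsetminus S(U_{r-1}^+)$. In the $j$-th block the levels increase strictly with $i$; let $R_j$ be the set of these levels. The derivative is
\[
-\frac12\sum_j\sum_{r=0}^{w-1}\#(R_j\cap[0,r])\cdot\#(R_j\cap(r,w])=-\frac12\sum_{r<s}(s-r)\,\#\{j\mid r,s\in R_j\}.
\]
The last cardinality is at most $\min(h^r,h^s)$.
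\end{proof}

\subsection{The main inequality}
A \emph{Lie lattice} is a lattice $\fL$ in $\End V$ which is closed under the bracket and preserves some lattice in $V$. For any lattice $T'$ in $V$, put
\[
J(\fL,T')=[\fL:\fL\cap\End T'].
\]
This is an infinitesimal version of the cardinality of the orbit of $T'$.

\begin{prop}\label{key}
Given $\fL$ and $T'$, there is a norm $\beta$ on $V$ such that every grading $\Theta$ over $\bC_p$ satisfies
\[
b^+_\Theta(T')+b^-_\Theta(\beta)\leq\kappa\log J(\fL,T')+2\kappa\Bigl(\log^+\|\Theta\|_\fL+\frac{(w+2)\log p}{p-1}\Bigr).
\]
\end{prop}

\begin{proof}
We may assume $n\geq2$. Choose a basis $X_1,X_2,\dots$ of $\fL$ which is orthogonal for $\|\cdot\|_{T'}$, with decreasing norms. Put $\varrho=p^{-2/(p-1)}$ and
\[
s_1=\log^+\|X_1\|_{T'},\qquad s_2=\log^+\|X_2\|_{T'}-\log\varrho,\qquad x_1=\max(0,s_1-s_2).
\]
Since $\log J(\fL,T')=\sum_i\log^+\|X_i\|_{T'}$, we have
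\begin{equation}\label{budget}
x_1+2s_2\leq\log J(\fL,T')-2\log\varrho.
\end{equation}

\emph{Step 1.} We construct a Lipschitz path of norms $\alpha_x$ $(0\leq x\leq x_1)$ starting at $T'$ such that
\begin{equation}\label{path}
\|X_1\|_{\alpha_x}\leq e^{s_1-x},\qquad\|X_i\|_{\alpha_x}\leq e^{s_2}\quad(i\geq2),
\end{equation}
and such that just after each $x<x_1$ the path is a descent for $(X_1,\alpha_x,e^{s_1-x})$.

Suppose the path is constructed up to $x<x_1$. Then $A=e^{s_1-x}>e^{s_2}>1$. Since $[X_1,X_i]\in\fL$, we have $\|[X_1,X_i]\|_{\alpha_x}\leq A<Ae^{s_2}$. By Lemma \ref{descent}(1), a descent prolongs the path. An increasing union of such paths extends to its endpoint, because the speed is bounded, the building is complete and \eqref{path} is a closed condition. Zorn's lemma gives the whole path. Put $\beta=\alpha_{x_1}$.

\emph{Step 2.} We replace $\Theta$ by a generic conjugate. By the Campbell--Hausdorff formula, the elements $\exp(\sum a_iX_i)$ with $a_i\in\bC_p$ and $|a_i|\leq\varrho$ form a group $\Gamma$. Let $C$ be the completion of $\bC_p(z_1,\dots,z_{n^2})$ for the Gauss norm of radius $\varrho$, and let $g=\exp(\sum z_iX_i)\in\GL(V_C)$.
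For $\omega$ in an exterior power of $V_{\bC_p}$ and any norm on $V$, the maximum principle gives $\|g\omega\|=\sup_{g'\in\Gamma}\|g'\omega\|$, and similarly for $X_1g\omega$. Cauchy's inequality for $a\mapsto\exp(aX_1)g'\omega$ then gives
\[
\|\omega\|\leq\|g\omega\|,\qquad\|X_1g\omega\|\leq\varrho^{-1}\|g\omega\|.
\]
Moreover $|\det g|=1$ and $\|g\Theta g^{-1}\|_\fL=\|\Theta\|_\fL$. So replacing $\Theta$ and $\omega_r^\pm$ by $g\Theta g^{-1}$ and $g\omega_r^\pm$ does not decrease $b^\pm_\Theta$. We may therefore assume that $\|X_1\omega_r^-\|\leq\varrho^{-1}\|\omega_r^-\|$ for every norm on $V$.

\emph{Step 3.} For $x<x_1$ we have $e^{s_1-x}>\varrho^{-1}$. By Lemma \ref{descent}(2), the function $b^-_\Theta(\alpha_x)$ is nonincreasing.

Put $\eta=\log^+\|\Theta\|_\fL$ and write $\Theta=aX_1+Z$, with $Z$ in the span of the other $X_i$. Then $|a|\leq e^\eta$ and $\|Z\|_{\alpha_x}\leq e^{\eta+s_2}$. Let $x_0$ be the least $x\geq0$ with $|a|e^{s_1-x}\leq e^{\eta+s_2}$, so that $x_0\leq x_1$. Lemma \ref{descent}(3) applies at every $x<x_0$, and $\|\Theta\|_{\alpha_{x_0}}\leq e^{\eta+s_2}$. With Lemma \ref{sum} we obtain
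\begin{align*}
b^+_\Theta(T')+b^-_\Theta(\beta)&\leq\kappa x_0+b^+_\Theta(\alpha_{x_0})+b^-_\Theta(\alpha_{x_0})\\
&\leq\kappa x_1+2\kappa\Bigl(\eta+s_2+\frac{w\log p}{p-1}\Bigr).
\end{align*}
Now use \eqref{budget}.
\end{proof}

\section{Integral $p$-adic Hodge Theory}\label{hodge}

\subsection{Review}
Let $V$ be a semistable representation of $G_K$ with weights in $[0,w]$, and put $D=(B_{\mathrm{dR}}\otimes V)^{G_K}$ and $C=\bC_p$. Let $\xi$ generate the kernel of $\theta\colon\Ainf\to O_C$.
The Hodge--Tate decomposition is $V_C=\bigoplus V^r$, where $V^r$ is spanned by $\theta(\xi^{-r}\Fil^rD)$. Let $\Theta$ act by $r$ on $V^r$. Up to sign it is the Sen operator, and it acts on tensor products as a derivation.

Choose a uniformizer $\pi$ with Eisenstein polynomial $E=E(u)$, and embed $\fS=W(k)[[u]]$ in $\Ainf$ by $u\mapsto[\underline\pi]$, where $k$ is the residue field. This map is flat \cite[Lemma 4.30]{BMS}. Put $\widehat\fS=K[[E]]\subset\BdR$.
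For a $G_K$-stable lattice $T$, let $\fM$ be the Kisin module \cite{Ki} which \cite{Ko} attaches to $T^\vee$. It is free over $\fS$, and $E^w\fM\subset\varphi^*\fM\subset\fM\subset\Ainf\otimes T$. We use two known facts.
\begin{itemize}
\item[(K1)] The map $\Ainf\otimes_\fS\fM\to\Ainf\otimes T$ is injective. Its cokernel is killed by $\mathfrak t^w$, for an element $\mathfrak t$ with $v(\theta(\mathfrak t))=1/(p-1)$ \cite[Theorem 3.2.2]{Liu}.
\item[(K2)] We have $\widehat\fS\cdot\varphi^*\fM=\widehat\fS\otimes_KD$ in $B_{\mathrm{dR}}\otimes V$. This is the compatibility with the rational comparison \cite[Theorem 2.16]{Ko}. (The reduction modulo $\log u$ made there changes the map by $\exp(\pm N\log(u/\pi))$, which preserves $\widehat\fS\otimes D$.)
\end{itemize}
They imply
\begin{equation}\label{hatM}
\widehat\fS\cdot\fM=\sum_rE^{-r}\,\widehat\fS\cdot\Fil^rD,
\end{equation}
since both sides are $\widehat\fS$-lattices in $\widehat\fS[1/E]\otimes D$ which span $\BdR\otimes V$.

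We say that $V$ is \emph{Fontaine--Laffaille} if $K/\bQ_p$ is unramified, $V$ is crystalline and $w\leq p-2$. Then $T$ corresponds to a strongly divisible lattice $D_T\subset D$, and
\begin{equation}\label{FL}
t^w\Acr\otimes T\subset\Acr\otimes D_T\subset\Acr\otimes T,
\end{equation}
where $t$ is the usual period, with $v(\theta(t/\xi))=1/(p-1)$; see \cite[Sections 2.2--2.5]{Ko}. The rings $\Acr$ and $\Ainf$ have the same image in $\BdR/\xi^p$. Hence
\begin{equation}\label{divide}
\xi^{-i}(\Acr\cap\xi^i\BdR)\subset\Ainf+\xi^{p-i}\BdR\qquad(0\leq i<p).
\end{equation}

Finally, put $\delta(K)=v(\pi E'(\pi))$. It equals $1$ for $\bQ_p$ and does not change in tame extensions. If $e_K$ is the absolute ramification index, then $\delta(K)\leq1+v(e_K)$ \cite[III, \S6]{Se1}. If $K'/K$ is abelian with group killed by $p^j$, then
\begin{equation}\label{abelian}
\delta(K')\leq\delta(K)+j+\frac1{p-1}.
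\end{equation}
Indeed, by the conductor-discriminant formula, $e_K(\delta(K')-\delta(K))$ is the average Swan conductor of the characters of the group. These are at most $e_K(j+\frac1{p-1})$, because a unit $x$ with $v(x-1)>j+\frac1{p-1}$ is a $p^j$-th power.

\subsection{The size of the Sen operator}
Part (1) of the next lemma is a form of the known integrality of $\pi E'(\pi)\Theta$; see \cite{GL}. We include a short proof.

\begin{lem}\label{Sen}
Let $T$ be a $G_K$-stable lattice.
\begin{enumerate}
\item We have $\|\Theta\|_T\leq p^{\delta(K)+(2w+1)/(p-1)}$.
\item Let $V$ be Fontaine--Laffaille, and let $x_l$ be a basis of $D_T$ adapted to the filtration, with degrees $r_l$. Then the $O_C$-span of the $\theta(\xi^{-r_l}x_l)$ lies between $p^{w/(p-1)}T_{O_C}$ and $T_{O_C}$. In particular $\|\Theta\|_T\leq p^{w/(p-1)}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $\sigma\in G_K$ we have $\theta(\sigma(E)/E)=1+c(\sigma)a$, where $c$ is the Kummer cocycle of $\pi$ and $a=\pi E'(\pi)\theta(t/E)$. The cocycle takes every value in $\bZ_p$, because $G_K$ permutes the $p^j$-th roots of $\pi$ transitively.
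By \eqref{hatM}, the $C$-linear operator $(1+c(\sigma)a)^{-\Theta}$ agrees with $\sigma$ on $\theta(\fM)$, so it maps $\theta(\fM)$ into $T_{O_C}$.
By (K1), the polynomial $c\mapsto(1+ca)^{w-\Theta}$, of degree at most $w$, has norm at most $p^{w/(p-1)}$ on $\bZ_p$.
Expanding it in the binomials $\binom ci$, we see that its derivative $a(w-\Theta)$ at $0$ has norm at most $p^{w/(p-1)}/|w!|$. As $v(a)=\delta(K)+1/(p-1)$, the bound follows.

(2) The vectors lie in $T_{O_C}$ by \eqref{FL} and \eqref{divide}. For $y\in T$, write $t^wy=\sum a_lx_l$ with $a_l\in\Acr$. The $\xi^{-r_l}x_l$ form a basis of $\BdR\otimes V$, so $a_l\in\xi^{w-r_l}\BdR$. Divide by $\xi^w$, apply $\theta$, and use \eqref{divide}.
\end{proof}

We will use the lemma as a bound for derivatives of polynomials on the Galois group.

\begin{cor}\label{Markov}
Let $\rho\colon G_K\to\GL(V)$ be semistable, with weights in an interval of length $w$ containing $0$. Let $\psi\colon\End V\to\bQ_p$ be a polynomial of degree at most $k$, and $d\psi$ its differential at the identity.
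\begin{enumerate}
\item If $|\psi|\leq1$ on $\rho(P_K)$, then $|d\psi(\Theta)|\leq p^{\delta(K)+(2kw+1)/(p-1)}$.
\item If $K$ is unramified, $\rho$ is crystalline, $kw\leq p-2$ and $|\psi|\leq1$ on $\rho(I_K)$, then $|d\psi(\Theta)|\leq p^{kw/(p-1)}$.
\end{enumerate}
\end{cor}

\begin{proof}
Write $\psi(g)=\lambda(gx)$, where $x$ lies in a direct sum $R$ of tensor powers $V^{\otimes j}$ with $j\leq k$, and $\lambda\in R^\vee$. Then $d\psi(\Theta)=\lambda(\Theta x)$.
Let $\Lambda$ be the sum of a small $G_K$-stable lattice in $R$ and the $\bZ_p$-span of $P_Kx$ (resp.\ $I_Kx$). Then $\lambda(\Lambda)\subset\bZ_p$, and $\Lambda$ is Galois stable over a finite tame (resp.\ unramified) extension. Apply Lemma \ref{Sen} to $\Lambda$ after a Tate twist, which only shifts $\Theta$ by an integer.
\end{proof}

\subsection{The local change of height}
Suppose now that $\dim V^r=h^r$, so that $\Theta$ is a grading. Let $T'\subset T$ be any two lattices. Take a finite extension $K'/K$ over which both are stable, and let $\fM'\subset\fM$ be their Kisin modules over $K'$. Put
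\[
\Deg=\#\bigl(\fM/(\fM'+\varphi^*\fM)\bigr),\qquad\Delta(T,T')=\frac w2\log[T:T']-\frac{\log\Deg}{[K':\bQ_p]}.
\]

\begin{prop}\label{comparison}
The difference between $\Delta(T,T')$ and $b^+_\Theta(T')-b^+_\Theta(T)$ is bounded independently of $T$, $T'$ and $K'$. If $V$ is Fontaine--Laffaille over $K$ and $(n+1)w\leq p-2$, it is $O(\log p/p)$.
\end{prop}

The ramification of $K'$ must not enter the bound. This is ensured by the following lemma, in which $\Xi=\BdR\otimes_KD$.

\begin{lem}\label{lifting}
There is a nonzero $\epsilon\in O_C$ such that, for every lattice $T$ and $0\leq r<w$,
\[
\epsilon\,(U_r^+\cap T_{O_C})\subset\theta\bigl((\Ainf\otimes T)\cap\xi^{-r}\Xi\bigr).
\]
In the second case of Proposition \ref{comparison}, one can take $v(\epsilon)=nw/(p-1)$.
\end{lem}

\begin{proof}
The Hodge filtration has a splitting $D=\bigoplus D_i$ which is functorial and compatible with tensor products on the Tannakian category generated by $V$ \cite[Theorem 4.15]{Zi}. In the second case we take Wintenberger's splitting \cite{Wi}. It has these properties, and moreover every strongly divisible lattice is graded for it.

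Let $k=\dim U_r^+$, which we may assume positive. Put $R=\bigwedge^kV$ and $j=\sum_{i\leq r}ih^i$. The part of degree $j$ of $\bigwedge^kD$ is a line $Kx$, namely the determinant of $\bigoplus_{i\leq r}D_i$. So $\widetilde\omega=\xi^{-j}x$ generates the determinant of
\[
\widetilde U=\bigoplus_{i\leq r}\xi^{-i}\BdR D_i\subset(\BdR\otimes V)\cap\xi^{-r}\Xi,
\]
and $\omega=\theta(\widetilde\omega)$ generates $\det U_r^+$. We claim that, for a suitable $\epsilon$ and every lattice $\Lambda\subset R$, there is $c\in K^\times$ with
\begin{equation}\label{Plucker}
c\widetilde\omega\in\Ainf\otimes\Lambda+\xi^w\BdR\otimes R,\qquad\|c\omega\|_\Lambda\geq|\epsilon|.
\end{equation}

In the general case, let $R_0$ be the smallest $\bQ_p$-subspace of $R$ with $\omega\in C\otimes R_0$. It is a subrepresentation having $j$ as a weight. Its de Rham module is graded, so it contains $x$. Thus $\widetilde\omega=\sum c_l\otimes e_l$, with $c_l\in\BdR$ and $e_l$ a basis of $R_0$. By minimality the $\theta(c_l)$ are linearly independent over $\bQ_p$. Hence $\|\omega\|_\Lambda\geq c_0\max_l\|e_l\|_\Lambda$ with $c_0>0$ independent of $\Lambda$. A fixed power of $p$ moves all $c_l$ into $\Ainf+\xi^w\BdR$, and \eqref{Plucker} follows.

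In the second case, let $\Lambda_0=\bigcap_\sigma\sigma\Lambda$, a $G_K$-stable lattice. The semilinear action of $G_K$ multiplies $\omega$ by units, so
\[
\|\omega\|_{\Lambda_0}=\max_\sigma\|\omega\|_{\sigma\Lambda}=\|\omega\|_\Lambda.
\]
We may thus assume $\Lambda=\Lambda_0$. The weights of $R$ lie in $[0,nw]$, and $D_\Lambda$ is graded. So some multiple $cx$ belongs to an adapted basis of $D_\Lambda$. Now \eqref{Plucker} follows from \eqref{FL}, \eqref{divide} and Lemma \ref{Sen}(2), as $j+w\leq p$.

Apply \eqref{Plucker} to $\Lambda=\bigwedge^kT$. Fix a basis of $T$, and let $c\omega_S$ be a largest coordinate of $c\omega$. Contract $c\widetilde\omega$ with the products of $k-1$ dual basis vectors indexed by elements of $S$. This gives $k$ vectors of $\widetilde U$ which lie in $\Ainf\otimes T$ modulo $\xi^w\BdR\otimes V\subset\Xi$. Their images under $\theta$ are $\pm c\omega_S$ times the echelon basis of $U_r^+\cap T_{O_C}$. This proves the lemma.
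\end{proof}

\begin{proof}[Proof of Proposition \ref{comparison}]
We work with $\fS$ and $E$ for $K'$. The module $\fM/\varphi^*\fM$ has projective dimension at most one and is killed by $E^w$, so it has no $p$-torsion.
Put $N_r=\theta(\fM\cap E^{-r}\varphi^*\fM)$. The submodules $\varphi^*\fM\cap E^r\fM$ give a filtration of $\fM/E^w\fM$ with torsion-free graded pieces $\fM/\varphi^*\fM,N_0,\dots,N_{w-1}$. The same holds for $\fM'$, and $\fM'[1/p]=\fM[1/p]$. Therefore
\[
[\theta(\fM):\theta(\fM')]^w=\Deg\cdot\prod_{r=0}^{w-1}[N_r:N_r'].
\]
With (K1), this gives
\begin{equation}\label{index}
\Delta(T,T')=\sum_{r=0}^{w-1}\Bigl(\frac{\log[N_r:N'_r]}{[K':\bQ_p]}-\frac12\log[T:T']\Bigr)+O\Bigl(\frac{\log p}p\Bigr).
\end{equation}

By flatness, $\Ainf\otimes_\fS(\fM/\varphi^*\fM)$ has no $p$-torsion, so $\Ainf\fM\cap\Xi=\Ainf\varphi^*\fM$ by (K2). By flatness again, $O_CN_r=\theta(\Ainf\fM\cap\xi^{-r}\Xi)$. Now (K1), Lemma \ref{lifting} and \eqref{hatM} give
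\[
\theta(\mathfrak t)^w\epsilon\,(U_r^+\cap T_{O_C})\subset O_CN_r\subset U_r^+\cap T_{O_C},
\]
and likewise for $T'$. Hence $\log[N_r:N_r']/[K':\bQ_p]$ differs from $\log\|\omega_r^+\|_{T'}-\log\|\omega_r^+\|_T$ by at most $-n\log|\theta(\mathfrak t)^w\epsilon|$. Insert this in \eqref{index}.
\end{proof}

\section{Galois Orbits of Lattices}\label{orbits}

To apply Proposition \ref{key}, we need a Lie lattice which nearly contains the Sen operators, and whose index $J$ is not much larger than the Galois orbit. We give two constructions. The first works for all $p$ but loses a power of $p$.

\subsection{Uniform subgroups}
The following is a quantitative form of Sen's theorem that $\Theta$ lies in the $\bC_p$-span of the Lie algebra of the Galois group \cite{Sen}.

\begin{prop}\label{uniform}
Let $G\subset\GL(V)$ be a compact subgroup and $T'$ a lattice whose $G$-orbit has $d$ elements. There is a Lie lattice $\fL$ with $J(\fL,T')\leq p^{2n^2}d$ such that
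\[
\log^+\|\Theta\|_\fL=O\bigl(\log p+\log(1+\log_pd)\bigr)
\]
for every semistable $\rho\colon G_K\to G$ with weights in $[0,w]$. The implied constant depends only on $n$, $w$ and $[K:\bQ_p]$.
\end{prop}

\begin{proof}
Let $T_0$ be a $G$-stable lattice. The group $G\cap(1+p^2\End T_0)$ is a torsion-free pro-$p$ group of rank at most $n^2$. So it has a characteristic uniform subgroup of index $p^{O(1)}$ \cite[Theorems 3.10 and 4.5]{DDMS}. Let $Q$ be the group of $p$-th powers in that subgroup. Then $\fq=\log Q$ is a Lie algebra over $\bZ_p$, and $\log$ preserves normalized Haar measure. The groups $Q_j=\exp(p^j\fq)$ are normal in $G$, and $Q_j/Q_{2j}$ is abelian and killed by $p^j$ \cite[Chapter 4]{DDMS}. We have
\[
J:=[\fq:\fq\cap\End T']\leq[Q:Q\cap(1+p^2\End T')]\leq p^{2n^2}d.
\]

Let $\mathcal A\subset\End T_0$ be the algebra generated by $p^{-2}\fq$, and put $T=\mathcal AT'$. By Nakayama's lemma, $\mathcal A$ is spanned by products of at most $n^2$ generators, and each generator has $T'$-norm at most $p^2J$. Let $m$ be the least power of $2$ with $p^m\geq(p^2J)^{n^2}$. Then $m=O(1+\log_pd)$ and $p^mT\subset T'\subset T$. Hence $\fL=\fq+p^m\End T$ is a Lie lattice with $J(\fL,T')=J$.

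Let $K_j$ be the fixed field of $\rho^{-1}(Q_j)$. Since $[K_1:K]\leq p^{O(1)}$, we have $\delta(K_1)=O(1)$. Applying \eqref{abelian} to $K_1\subset K_2\subset K_4\subset\dots\subset K_m$, we get
\[
\delta(K_m)\leq m+\frac{\log_2m}{p-1}+O(1).
\]
As $\fq\subset p^2\End T$, the exponential series shows that $g-1\in p^m\fL$ for $g\in Q_m$. Let $\lambda$ be a linear form with $\lambda(\fL)\subset\bZ_p$. Corollary \ref{Markov}(1), applied over $K_m$ to $\psi(g)=p^{-m}\lambda(g-1)$, gives $|\lambda(\Theta)|\leq p^{\delta(K_m)-m+2w+1}$. Thus $\log^+\|\Theta\|_\fL=O(\log p+\log m)$.
\end{proof}

\subsection{Fontaine--Laffaille case: the image of inertia}
Put $f=n!$ and $q=p^f$, and let $\bZ_q=W(\bF_q)$, with Frobenius $\phi$. The idea of enlarging tame inertia to a torus is Serre's \cite{Se3}.

\begin{lem}\label{inertia}
Let $p$ be large, $\rho\colon G_K\to\GL(V)$ Fontaine--Laffaille, $T$ an $I_K$-stable lattice and $1\leq m\leq\sqrt p$. There are a lattice $\fp$ of topologically nilpotent operators with $p^m\End T\subset\fp\subset\End T$, and a homomorphism $\iota\colon\bZ_q^\times\to\GL(T)$ which is polynomial of degree at most $fw$, with the following properties. Here $\fs=d\iota(\bZ_q)$.
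\begin{enumerate}
\item $\rho(I_K)\cdot(1+p^m\End T)=\exp(\fp)\cdot\iota(\bZ_q^\times)$.
\item The $\bZ_p$-algebra generated by $\fs$ lies in $\End T$ and contains $\iota(\bZ_q^\times)$. A lattice in $\End V$ which is stable under $\Ad\iota(\bZ_q^\times)$ is stable under $\ad\fs$.
\item $\|\Theta\|_{\fp+\fs}\leq p^{O(m/p)}$.
\end{enumerate}
\end{lem}

\begin{proof}
After an unramified extension, $K$ contains $\bZ_q$. Let $\nu\colon G_K\to\bZ_q^\times$ be the inverse of a Lubin--Tate character. It is crystalline, and its operator $\Theta$ is a primitive idempotent $e_0\in\bZ_q\otimes O_C$.
By \cite[Th\'eor\`eme 5.3]{FL}, the characters of $I_K$ in the semisimplification of $T\otimes\overline\bF_p$ have the form $\bar\nu^{\sum a_ip^i}$ with $a\in\{0,\dots,w\}^f$.
So the image of $I_K$ under $(\rho,\nu)$ is the semidirect product of the image of $P_K$ and a cyclic group of order $q-1$. Choose $\tau\in I_K$ mapping to a generator of the latter.

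Decompose $T\otimes\bZ_q=\bigoplus T_a$, where $\rho(\tau)$ acts on $T_a$ by $\nu(\tau)^{\sum a_ip^i}$. Let $\iota(z)$ act on $T_a$ by $\prod_i\phi^i(z)^{a_i}$. This commutes with $1\otimes\phi$, so it lies in $\GL(T)$, and $\iota(\nu(\tau))=\rho(\tau)$.
The module $\fs\otimes\bZ_q$ is spanned by the $f$ operators acting by $a_i$ on $T_a$. So the algebra it generates is spanned by the projectors onto the $T_a$. Since $2w<p-1$, distinct differences $a-a'$ give eigenvalues of $\Ad\rho(\tau)$ which are distinct modulo $p$. These two observations prove (2).

In a suitable basis $\rho(P_K)\subset1+\mathfrak n$, where $\mathfrak n$ consists of the integral matrices which are strictly upper triangular modulo $p$. Since $\mathfrak n^n\subset p\End T$ and $p$ is large, $\exp$ and $\log$ are inverse bijections between $\mathfrak n$ and $1+\mathfrak n$. Modulo $p^{m+1}\End T$ they agree with their truncations $\exp_*$ and $\log_*$ in degree at most $n(m+1)<p$.
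By the Lazard correspondence \cite{La} for groups of nilpotency class less than $p$, they match the subgroups containing $1+p^m\End T$ with the Lie subrings containing $p^m\End T$.

Let $\fp=\log(\rho(P_K)(1+p^m\End T))$. It is stable under $\Ad\rho(\tau)$, hence under $\ad\fs$. So $\fp'=\fp+p\fs$ is a Lie subring, and the group $\exp\fp'$ contains $\rho(P_K)$ and $\iota(1+p\bZ_q)$. It follows that
\[
\rho(\sigma)\,\iota(\nu(\sigma)^{-1})\in\exp\fp'\qquad(\sigma\in I_K).
\]
Apply Corollary \ref{Markov}(1) to the polynomials $\lambda(\log_*g)$, where $\lambda$ is linear and integral on $\fp$. Apply Corollary \ref{Markov}(2) to the representation $\rho\oplus\nu^{-1}$ and the polynomials $\lambda(\log_*(g\,\iota(z)))$, where $\lambda$ is integral on $\fp'$. All the degrees are $O(m)$. We obtain
\begin{equation}\label{two}
\|\Theta\|_\fp\leq p^{1+\eta},\qquad\|\Theta-d\iota(e_0)\|_{\fp'}\leq p^\eta,\qquad\text{with }\eta=O(m/p)<1.
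\end{equation}

Suppose $\fp'\neq\fp$. Choose $\lambda$ with $\lambda(\fp)\subset\bZ_p$ and $\lambda(\fp')=p^{-1}\bZ_p$. Then $\lambda(\fs)=p^{-2}\bZ_p$, so $\lambda(d\iota(z))=\operatorname{Tr}(cz)$ for some $c\in\bZ_q[1/p]$ with $|c|=p^2$. The value $\lambda(d\iota(e_0))$ is a conjugate of $c$. But \eqref{two} bounds its absolute value by $p^{1+\eta}$, a contradiction. Hence $\fp'=\fp$. This gives (1), and \eqref{two} gives (3).
\end{proof}

\subsection{Fontaine--Laffaille case: counting}
Let $\rho_i\colon G_{K_i}\to\GL(V)$ be a family of Fontaine--Laffaille representations, with operators $\Theta_i$. Suppose that the groups $\rho_i(I_{K_i})$ topologically generate a compact group $H$.
Let $T'$ be a lattice whose $H$-orbit has at most $d$ elements. Put $T=\sum_{g\in H}gT'$, and let $m$ be the least integer with $p^mT\subset T'$.

\begin{prop}\label{counting}
Let $p$ be large.
\begin{enumerate}
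\item If $1\leq m\leq\sqrt p$, there is a Lie lattice $\fL$ with $\|\Theta_i\|_\fL\leq p^{O(m/p)}$ for all $i$, and
\[
\log J(\fL,T')\leq\log d+O(\log(1+m)).
\]
\item In all cases, $\min(m,\lfloor\sqrt p\rfloor)\leq2n^2\log_pd$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The group $\widehat H=H(1+p^m\End T)$ has the same orbit through $T'$ as $H$. Apply Lemma \ref{inertia} to each $\rho_i$, and let $\fL$ be the sum of all $\widehat H$-conjugates of the $\fp_i+\fs_i$. It is stable under $\ad\fs_i$. For $X\in\fp_i$ it is stable under $\ad X=\log\Ad(\exp X)$, since $\Ad(\exp X)$ is topologically unipotent on $\fL$ and $p>n^2+1$. So $\fL$ is a Lie lattice, and the bound for $\Theta_i$ holds. Write $J=J(\fL,T')$.

By Nakayama's lemma, $\fL$ is the sum of at most $n^2$ submodules, each conjugate to some $\fs_i$ or to $\bZ_pX$ with $X\in\fp_i$. Multiply together the corresponding conjugates of the maps $\iota_i$ on $\bZ_q^\times$ and $a\mapsto\exp_*(aX)$ on $\bZ_p$. After choosing a basis of $\bZ_q$, we get a polynomial map of degree $O(m)$
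\[
\chi\colon\Omega\to\widehat H,\qquad(\bZ_p^\times)^k\subset\Omega\subset\bZ_p^k,\qquad k\leq fn^2.
\]
For $a\in\Omega$, the map $\chi(a)^{-1}d\chi_a$ sends $\bZ_p^k$ into $\fL$. At the identity element of $\Omega$ it is onto.

The polynomials $\det\chi\cdot\chi^{-1}\partial_j\chi$ have degree $O(m)<p-1$ and take values in $\fL$ on $(\bZ_p^\times)^k$. By Lagrange interpolation their coefficients lie in $\fL$. So one of their maximal minors, in a basis of $\fL$, is an integral polynomial of degree $O(m)$ which is nonzero modulo $p$. It is a unit outside a set of measure $O(m/p)$. Hence
\[
\Omega'=\{a\in\Omega\mid d\chi_a(\bZ_p^k)=\chi(a)\fL\}
\]
has measure at least $1/2$.

Fix $g\in\widehat H$, and let $Z=\{a\in\Omega'\mid\chi(a)T'=gT'\}$. The map $a\mapsto(a,g^{-1}\chi(a))$ sends $Z$ into $\bZ_p^k\times\End T'\cong\bZ_p^{k+n^2}$. At $a\in Z$, the largest absolute value of a $k\times k$ minor of its Jacobian is
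\[
[\End T'+g^{-1}\chi(a)\fL:\End T']=J,
\]
because $g^{-1}\chi(a)\in\GL(T')$.
So $Z$ is covered by $O(1)$ sets, on each of which some $k$ coordinates define a map to $\bZ_p^k$ whose Jacobian determinant has absolute value $J$. By B\'ezout's theorem, the fibers of such a map have at most $(1+m)^{O(1)}$ points. By the change of variables formula, $Z$ has measure at most $(1+m)^{O(1)}/J$. Since $\Omega'$ is covered by $d$ such sets $Z$, we get $J\leq(1+m)^{O(1)}d$.

(2) Suppose $1\leq m\leq\sqrt p$. By Lemma \ref{inertia}, $H$ lies in the algebra generated by $\fL$. This algebra is spanned by products of at most $n^2$ elements of $\fL$, each of $T'$-norm at most $J$. So $p^m\leq J^{n^2}$, and (1) gives $m\log p\leq n^2\log d+O(\log(1+m))$. For large $p$ the last term is at most $\frac12m\log p$, as required.

If $m>\sqrt p$, put $m'=\lfloor\sqrt p\rfloor$ and apply this to $T'+p^{m'}T$. Its orbit has at most $d$ elements and spans $T$, and its exponent is $m'$.
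\end{proof}

\section{Boundedness}\label{boundedness}

\subsection{Heights and isogenies}\label{setup}
To prove Theorem \ref{main}, we may replace $F$ by a finite extension $F_1$. Indeed, $[F'F_1:F_1]\leq[F':F]$, and stable heights do not change under base extension. We may thus assume that $M$ has semistable reduction everywhere.
By Serre's independence theorem \cite[Th\'eor\`eme 1 and \S3.2]{Se2}, we may also assume that the image of $G_F$ in $\prod_p\GL(T_p)$ is the product of its images $G_p\subset\GL(T_p)$.
A Tate twist changes neither $\kappa$ nor differences of heights, so we assume that $h^r=0$ outside $[0,w]$.

For a lattice $T'$ in $V=T_p[1/p]$, let $\Delta_p(T')$ be the change of the stable height when $T_p$ is replaced by $T'$. It is invariant under scaling of $T'$, so we may always assume $T'\subset T_p$.
Let $M'$ be isogenous to $M$ over $F'$, with lattice $\prod T'_p$. The isogeny formula \cite[Proposition 8.1]{Ko} says that
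\begin{equation}\label{formula}
h(M')-h(M)=\sum_p\Delta_p(T_p'),\qquad
\Delta_p(T'_p)=\sum_{v'\mid p}\frac{[F'_{v'}:\bQ_p]}{[F':\bQ]}\Delta_{v'}(T_p,T'_p),
\end{equation}
where $\Delta_{v'}$ is the quantity of Proposition \ref{comparison} for $K'=F'_{v'}$. (See \cite{Lin} for a correction to the filtration on torsion modules used in its proof.)

By Koshikawa's theorem \cite[Theorem 9.8]{Ko}, the set $\cH_1(M)$ is finite. Since $\Delta_p$ takes values in $\bQ\log p$, this has the following consequence:
\begin{quote}
$(\ast)$ On $G_p$-stable lattices, $\Delta_p$ is bounded for each $p$, and zero for large $p$.
\end{quote}

For $v\mid p$, let $\Theta_v$ be the grading attached to a decomposition group at $v$. Normalize $b^\pm_{\Theta_v}$ by $b^+_{\Theta_v}(T_p)=0$. For a norm $\alpha$ on $V$, put
\[
\Phi^\pm(\alpha)=\sum_{v\mid p}\frac{[F_v:\bQ_p]}{[F:\bQ]}\int_{G_p}b^\pm_{\Theta_v}(g\alpha)\,dg.
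\]
These functions are continuous, convex and $G_p$-invariant.
In \eqref{formula} we may take $F'/F$ Galois. The sum over the places above $v$ is then an average over the conjugates of the decomposition group. For large $p$, the representation $V$ is Fontaine--Laffaille at every $v\mid p$. So Proposition \ref{comparison} gives, for all $p$ and all lattices $T'$,
\begin{equation}\label{Phi}
\Delta_p(T')=\Phi^+(T')+O(\log p/p).
\end{equation}
Here and below, the finitely many small primes are absorbed in the implied constant.

\begin{lem}\label{lower}
For every norm $\beta$ on $V$, we have $\Phi^\pm(\beta)\geq-O(\log p/p)$.
\end{lem}

\begin{proof}
On $G_p$-stable lattices, $\Phi^+=O(\log p/p)$ by $(\ast)$ and \eqref{Phi}, and $\Phi^++\Phi^-=O(\log p/p)$ by Lemmas \ref{sum} and \ref{Sen}. So both functions are $O(\log p/p)$ there.

Let $\beta$ be $G_p$-invariant. Its closed balls $\Lambda_x$ of radius $p^x$ are stable lattices. An orthogonal basis for $\beta$ is orthogonal for each $\Lambda_x$, and its members $e$ satisfy $\log\|e\|_\beta=\int_0^1\log\|e\|_{\Lambda_x}dx$. Hence
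\[
\Phi^\pm(\beta)\leq\int_0^1\Phi^\pm(\Lambda_x)\,dx\leq O(\log p/p).
\]
As $\Phi^++\Phi^-\geq0$, the lemma holds for $\beta$.

For general $\beta$, the set $\{\alpha\mid\Phi^\pm(\alpha)\leq\Phi^\pm(\beta)\}$ is closed, convex and $G_p$-stable. Its unique point nearest to $T_p$ is invariant, and we apply the previous case to that point.
\end{proof}

\subsection{The bound for $p$-isogenies}

\begin{thm}\label{local}
Let $T'\subset V$ be a lattice whose $G_p$-orbit has $d_p$ elements. Then
\[
-O\Bigl(\frac{\log p}p\Bigr)\leq\Delta_p(T')\leq\kappa\log d_p+O\Bigl(\log(1+\log_pd_p)+\frac{\log p}p\Bigr).
\]
If $p$ is large and $p>d_p^{2n^2}$, then $\Delta_p(T')=O(\log p/p)$.
\end{thm}

\begin{proof}
The lower bound follows from \eqref{Phi} and Lemma \ref{lower}.

Let $\fL$ be any Lie lattice. The norm $\beta$ of Proposition \ref{key} does not depend on the grading. So we can average that inequality over the gradings $g^{-1}\Theta_vg$, and its left side becomes $\Phi^+(T')+\Phi^-(\beta)$. By \eqref{Phi} and Lemma \ref{lower},
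\begin{equation}\label{upper}
\Delta_p(T')\leq\kappa\log J(\fL,T')+2\kappa\sup_{v,g}\log^+\|g^{-1}\Theta_vg\|_\fL+O(\log p/p).
\end{equation}
With the Lie lattice of Proposition \ref{uniform}, this gives
\begin{equation}\label{crude}
\Delta_p(T')\leq\kappa\log d_p+O\bigl(\log p+\log(1+\log_pd_p)\bigr).
\end{equation}
This suffices for any fixed finite set of primes.

Let $p$ be large. Apply Proposition \ref{counting} to all $G_p$-conjugates of the local representations at the places above $p$, and let $m$ be the integer defined there.

If $m=0$, every conjugate of every inertia group above $p$ preserves $T'$. So Lemma \ref{Sen}(2) applies to $T'$ after an unramified extension. By Lemma \ref{sum}, $\Phi^+(T')+\Phi^-(T')=O(\log p/p)$. Then $\Delta_p(T')=O(\log p/p)$ by Lemma \ref{lower}. By Proposition \ref{counting}(2), we are in this case whenever $p>d_p^{2n^2}$.

If $1\leq m\leq\sqrt p$, use the Lie lattice of Proposition \ref{counting}(1) in \eqref{upper}. The total error is $O(\log(1+m))$, and $m\leq2n^2\log_pd_p$.

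If $m>\sqrt p$, then $\lfloor\sqrt p\rfloor\leq2n^2\log_pd_p$. So $\log p=O(\log(1+\log_pd_p))$, and \eqref{crude} suffices.
\end{proof}

\subsection{The bound for all isogenies}

\begin{proof}[Proof of Theorem \ref{main}]
Let $[F':F]\leq d$, and let $d_p$ be the cardinality of the orbit of $T'_p$. By independence, $\prod_pd_p\leq d$.
By $(\ast)$, the primes with $d_p=1$ contribute $O(1)$ to \eqref{formula}. There are at most $\log_2d$ other primes, so the sum of $\log p/p$ over them is $O(\log\log d)$. With Theorem \ref{local}, this gives the lower bound.

For the upper bound we have $\sum\kappa\log d_p\leq\kappa\log d$. Separating the primes at $y=\sqrt{\log d}$, we also have
\[
\sum_p\log(1+\log_pd_p)\leq y\log(1+\log_2d)+\sum_{p>y}\frac{\log d_p}{\log y}=O\Bigl(\frac{\log d}{\log\log d}\Bigr).
\]

Finally, fix $d$. By \eqref{formula}, $\Delta_p(T'_p)$ is an integral multiple of $\log p/(2[F':\bQ])$. By Theorem \ref{local}, it is bounded for each $p$, and it is $O(\log p/p)$, hence zero, once $p$ is large in terms of $M$ and $d$. So $\cH_d(M)$ is finite.
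\end{proof}

\section{Optimality}\label{examples}

\begin{proof}[Proof of Theorem \ref{optimal}]
After a Tate twist, $h^r=0$ outside $[0,w]$. Let $A$ be an elliptic curve with complex multiplication by an imaginary quadratic field $L$, over a number field $F\supset L$ large enough for the assumptions of Subsection \ref{setup}. For $i\geq1$, let $H_i$ be the $i$-th tensor power of $h^1(A)$ over $L$. It has rank $2$ and Hodge types $(i,0)$ and $(0,i)$. Let $M$ be
\[
\bigoplus_{r<w/2}H_{w-2r}(-r)^{\oplus h^r}\oplus\bQ(-w/2)^{\oplus h^{w/2}}
\]
with any stable lattice. The last summand is omitted if $w$ is odd.

Let $k$ be the greatest common divisor of the $s-r$ with $h^rh^s\neq0$. Call $p$ \emph{admissible} if it is large, splits in $L$, and is congruent to $1$ modulo $k$. For such $p$, the $p$-adic realization of $h^1(A)$ is a sum of two characters $\psi_1,\psi_2$. Their weights are $(1,0)$ at the places above one prime of $L$ over $p$, and $(0,1)$ at the places above the other.
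We have $V=\bigoplus W^r$, where $W^r$ has dimension $h^r$ and $G_F$ acts on it by $\psi_1^r\psi_2^{w-r}$.

Let $\Theta\in\End V$ act by $r$ on $W^r$. It commutes with $G_p$. Each $\Theta_v$ is $\Theta$ or $w-\Theta$, and each case accounts for half of $[F:\bQ]$. Up to a constant, $b^+_{w-\Theta}=b^-_\Theta$. By \eqref{Phi} and Lemmas \ref{sum} and \ref{Sen}, every lattice $T'$ satisfies
\[
\Delta_p(T')=\tfrac12\bigl(b^+_\Theta(T')+b^-_\Theta(T')\bigr)+O(\log p/p).
\]

For $j\geq1$ put $R_j=\{r\mid h^r\geq j\}$. Regard $V$ as a $\bQ_p[x]$-module with $x=p\Theta$. It contains a lattice
\[
T'_p\cong\bigoplus_j\bZ_p[x]\Big/\Bigl(\prod_{r\in R_j}(x-pr)\Bigr).
\]
The $r$-th term of $b^+_\Theta(T'_p)+b^-_\Theta(T'_p)$ is the logarithm of the index of $(T'_p\cap U_r^+)\oplus(T'_p\cap U_r^-)$ in $T'_p$. On the $j$-th summand, this index is the inverse absolute value of the resultant of the products of the $x-pi$ over $i\leq r$ and over $i>r$ in $R_j$. For $p>w$, it equals $p^{\#(R_j\cap[0,r])\#(R_j\cap(r,w])}$. Two indices $r,s$ lie in exactly $\min(h^r,h^s)$ common sets $R_j$. Hence $b^+_\Theta(T'_p)+b^-_\Theta(T'_p)=2\kappa\log p$, and
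\[
\Delta_p(T'_p)=\kappa\log p+O(\log p/p).
\]

Up to unit scalars, $G_F$ acts through the operators $z^\Theta$ with $z\in\bZ_p^\times$. If $z^k=1$, then $z^\Theta$ is a scalar. If $z\in1+p\bZ_p$, then $z^\Theta=\exp(ax)$ with $a\in\bZ_p$. This preserves $T'_p$, because $x^nT'_p\subset pT'_p$ and $p>n+1$. So the orbit of $T_p'$ has at most $(p-1)/k$ elements.

By the prime number theorem in arithmetic progressions, for large $d$ there is an admissible prime in $[d/2,d]$. Changing the lattice at that prime proves the first assertion.

Suppose $k\geq2$. Change the lattice at all admissible $p\leq y$, where $y$ is the largest admissible prime such that $\prod_{p\leq y}(p/k)\leq d$. The resulting motive $M'$ is defined over an extension of degree at most $d$. We have $y\asymp\log d$, and the number $N$ of these primes satisfies $N\asymp\log d/\log\log d$. By the maximality of $y$,
\[
h(M')-h(M)=\kappa\sum_{p\leq y}\log p+O(\log y)\geq\kappa\log d+\kappa N\log k-O(\log\log d).
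\]
This proves the second assertion.
\end{proof}

\begin{rem}
Two questions remain open. When $k=1$, for instance for abelian varieties, we do not know the true order of the second term in Theorem \ref{main}. Also, our constant $c$ is not explicit. At the finitely many small or bad primes it depends on the local representations through Lemma \ref{lifting}, whereas the bound of \cite{Ko} for a single field is effective.
\end{rem}

\begin{thebibliography}{DDMS}

\bibitem[BMS]{BMS} B. Bhatt, M. Morrow and P. Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. IH\'ES \textbf{128} (2018), 219--397.

\bibitem[BT]{BT} F. Bruhat and J. Tits, \emph{Sch\'emas en groupes et immeubles des groupes classiques sur un corps local}, Bull. Soc. Math. France \textbf{112} (1984), 259--301.

\bibitem[DDMS]{DDMS} J. Dixon, M. du Sautoy, A. Mann and D. Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge Univ. Press, 1999.

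\bibitem[Fa]{Fa} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

\bibitem[FL]{FL} J.-M. Fontaine and G. Laffaille, \emph{Construction de repr\'esentations $p$-adiques}, Ann. Sci. \'Ecole Norm. Sup. \textbf{15} (1982), 547--608.

\bibitem[GL]{GL} H. Gao and T. Liu, \emph{Integral filtered Sen theory and applications}, arXiv:2411.11084.

\bibitem[GR]{GR} \'E. Gaudron and G. R\'emond, \emph{Polarisations et isog\'enies}, Duke Math. J. \textbf{163} (2014), 2057--2108.

\bibitem[GI]{GI} O. Goldman and N. Iwahori, \emph{The space of $\mathfrak p$-adic norms}, Acta Math. \textbf{109} (1963), 137--177.

\bibitem[Ka]{Ka} K. Kato, \emph{Heights of motives}, Proc. Japan Acad. Ser. A \textbf{90} (2014), 49--53.

\bibitem[Ki]{Ki} M. Kisin, \emph{Crystalline representations and $F$-crystals}, Progr. Math. \textbf{253}, Birkh\"auser, 2006, 459--496.

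\bibitem[KM]{KM} M. Kisin and L. Mocz, \emph{Heights in the isogeny class of an abelian variety}, preprint.

\bibitem[Ko]{Ko} T. Koshikawa, \emph{On heights of motives with semistable reduction}, arXiv:1505.01873.

\bibitem[La]{La} M. Lazard, \emph{Sur les groupes nilpotents et les anneaux de Lie}, Ann. Sci. \'Ecole Norm. Sup. \textbf{71} (1954), 101--190.

\bibitem[Lin]{Lin} A. Lin, \emph{Finiteness of heights in isogeny classes of motives with semistable reduction}, arXiv:2510.10403.

\bibitem[Liu]{Liu} T. Liu, \emph{Torsion $p$-adic Galois representations and a conjecture of Fontaine}, Ann. Sci. \'Ecole Norm. Sup. \textbf{40} (2007), 633--674.

\bibitem[NT]{NT} Y. Nakkajima and Y. Taguchi, \emph{A generalization of the Chowla--Selberg formula}, J. Reine Angew. Math. \textbf{419} (1991), 119--124.

\bibitem[Ra]{Ra} M. Raynaud, \emph{Hauteurs et isog\'enies}, Ast\'erisque \textbf{127} (1985), 199--234.

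\bibitem[Sen]{Sen} S. Sen, \emph{Lie algebras of Galois groups arising from Hodge--Tate modules}, Ann. of Math. \textbf{97} (1973), 160--170.

\bibitem[Se1]{Se1} J.-P. Serre, \emph{Local fields}, Grad. Texts in Math. \textbf{67}, Springer, 1979.

\bibitem[Se2]{Se2} J.-P. Serre, \emph{Un crit\`ere d'ind\'ependance pour une famille de repr\'esentations $\ell$-adiques}, Comment. Math. Helv. \textbf{88} (2013), 541--554.

\bibitem[Se3]{Se3} J.-P. Serre, \emph{Lettre \`a Marie-France Vign\'eras du 10/2/1986}, \OE uvres IV, Springer, 2000.

\bibitem[SU]{SU} L. Szpiro and E. Ullmo, \emph{Variation de la hauteur de Faltings dans une classe de $\overline{\bQ}$-isog\'enie de courbe elliptique}, Duke Math. J. \textbf{97} (1999), 81--97.

\bibitem[Wi]{Wi} J.-P. Wintenberger, \emph{Un scindage de la filtration de Hodge pour certaines vari\'et\'es alg\'ebriques sur les corps locaux}, Ann. of Math. \textbf{119} (1984), 511--548.

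\bibitem[Zi]{Zi} P. Ziegler, \emph{Graded and filtered fiber functors on Tannakian categories}, J. Inst. Math. Jussieu \textbf{14} (2015), 87--130; arXiv:1111.1981.

\end{thebibliography}

\end{document}
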